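\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\newcounter{thm}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{main_theorem}[thm]{Theorem}

\newcommand{\R}{\mathbf R}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hct}[1]{\overline{\mathrm H^{#1}_{\mathrm{ct}}}}
\newcommand{\HdR}[1]{\overline{\mathrm H^{#1}_{\mathrm{dR}}}}

\begin{document}

\title[Reduced $L^p$-cohomology and amenability]
{Non-vanishing for reduced $L^p$-cohomology of unimodular amenable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that the Cheeger--Gromov vanishing theorem for the reduced $L^2$-cohomology of amenable groups holds for every exponent $p$. We show that this prediction fails for unimodular Lie groups. For every $p>7$ there is a connected unimodular solvable Lie group whose reduced $L^p$-cohomology is infinite-dimensional in degree $3$, and there are similar examples in every higher degree. These groups have no lattices, and we do not settle the conjecture for finitely generated amenable groups. We do construct a finitely generated group with an infinite normal abelian subgroup and non-zero reduced $\ell^p$-cohomology. We also answer a question of Bourdon and R\'emy on solvable groups with a contraction.

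\vspace*{2mm}
\noindent 2020 Mathematics Subject Classification: 20J06, 20F65, 22E25, 22E41, 43A07, 43A15.

\vspace*{2mm}
\noindent Keywords and phrases: $L^p$-cohomology, amenable group, solvable Lie group, cohomology (non-)vanishing, Poincar\'e duality, sublevel set.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{\medskipamount}

\section*{Introduction}

Let $G$ be a locally compact second countable group and let $p\in(1,+\infty)$. The \emph{group $L^p$-cohomology} $\mathrm H^*_{\mathrm{ct}}(G,L^p(G))$ is the continuous cohomology of $G$ with values in its right-regular representation. Dividing by the closure of zero gives the \emph{reduced $L^p$-cohomology} $\Hct{*}(G,L^p(G))$, which is the subject of this paper. Both are quasi-isometry invariants \cite{BR1,SaSc}. For a Lie group diffeomorphic to $\R^D$, they can be computed with differential forms.

Two vanishing predictions of M.~Gromov \cite[Chapter 8]{G} have guided much of the theory. The first concerns semisimple groups in degrees below the rank. It was recently proved by Bader, Bader, Bader and Sauer \cite{BBBS}, after Bourdon and R\'emy \cite{BR2} had shown that the range of degrees cannot be enlarged. The second concerns amenable groups in all degrees, and it is the one we study.

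\subsection{Amenable groups}

Cheeger and Gromov \cite{CG} proved that the reduced $\ell^2$-cohomology of an infinite discrete amenable group is zero. Gromov conjectured the same for every $p$. Beyond discrete groups one must assume unimodularity, as the affine group of the line shows. In the locally compact setting the problem therefore reads as follows.

\begin{question}\label{q-amenable}
Let $G$ be non-compact, unimodular and amenable. Is $\Hct{k}(G,L^p(G))$ zero for every degree $k$ and every $p\in(1,+\infty)$?
\end{question}

For $p=2$ the answer is yes, by a theorem of Kyed, Petersen and Vaes \cite{KPV}. For connected Lie groups and $k=1$ it is yes for every $p$. This was conjectured by Pansu and proved by Tessera \cite{T}; see also \cite{P2,CT}, and \cite{Gou} for discrete groups in degree $1$. Vanishing in all degrees and for all $p$ holds for simply connected nilpotent Lie groups, thanks to their non-compact center \cite{G,P1}. The solvable groups for which non-vanishing is proved in \cite{P2,CT,BR2,BR3} all contain an element which contracts the nilradical, so none of them is unimodular.

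Our main result gives a negative answer to Question \ref{q-amenable}.

\begin{main_theorem}\label{thmA}
For every integer $k\geqslant3$ there is a number $p_k$ with the following property. For every $p>p_k$, there exists a simply connected unimodular solvable Lie group $G$ such that $\Hct{k}(G,L^p(G))$ is infinite-dimensional. One can take $p_3=7$.
\end{main_theorem}

By Poincar\'e duality, there are also examples for every $p\in(1,\frac76)$.

The groups are explicit. Let $F_{n+2}$ be the filiform group whose Lie algebra has a basis $X,E_0,\dots,E_n$ with non-zero brackets $[X,E_i]=E_{i-1}$ for $i\geqslant1$. Consider the $11$-dimensional group
\[
G=\R\ltimes(F_5\times F_4\times\R),
\]
where $\R$ acts through the diagonal derivation with eigenvalues
\[
(22;\,1,-21,-43,-65),\qquad(-51;\,1,52,103),\qquad 1 .
\]
These numbers add up to zero, so $G$ is unimodular. We will see that $\Hct{3}(G,L^8(G))\neq\{0\}$.

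\subsection{Discrete groups with a normal abelian subgroup}

The Cheeger--Gromov theorem applies more generally to every discrete group with an infinite normal amenable subgroup. In this form it fails to extend to other exponents already for finitely generated groups.

\begin{main_theorem}\label{thmB}
There exists a finitely generated group $\Gamma$, with an infinite normal abelian subgroup, such that $\overline{\mathrm H^2}(\Gamma,\ell^p(\Gamma))\neq\{0\}$ for every $p\in(1,\frac65]$.
\end{main_theorem}

The group $\Gamma$ is not amenable. It is the semi-direct product of an infinite vector space over $\mathbf F_2$ with a hyperbolic group.

\subsection{Solvable groups with a contraction}

Let $R=A\ltimes N$ be a connected Lie group with $A\simeq\R^l$ and $l\geqslant1$. Write $\mathfrak a$ and $\mathfrak n$ for the Lie algebras of the two factors. Bourdon and R\'emy consider the following conditions:
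\begin{itemize}
\item[(nC)] for some $\xi\in\mathfrak a$, the spectrum of $\mathrm{ad}\,\xi|_{\mathfrak n}$ lies in the open left half-plane;
\item[(nT)] there is no non-zero $X\in\mathfrak a$ for which the spectrum of $\mathrm{ad}X|_{\mathfrak n}$ is contained in $i\R$.
\end{itemize}
They ask whether these imply non-vanishing in degree $l$ for large $p$ \cite[Question 0.3]{BR2}. They prove that this is so when $N$ is abelian, when $l=2$, and for Iwasawa subgroups of semisimple groups. They also expect (nT) to be necessary. Two short arguments, added to their results, settle both points.

\begin{main_theorem}\label{thmC}
Suppose that $R$ satisfies {\rm(nC)}.
\begin{itemize}
\item[{\rm(i)}] If {\rm(nT)} holds, then $\Hct{l}(R,L^p(R))\neq\{0\}$ for all large $p$.
\item[{\rm(ii)}] If {\rm(nT)} fails, then $\Hct{l}(R,L^p(R))=\{0\}$ for all large $p$.
\end{itemize}
\end{main_theorem}

\subsection{Sketch of proof of the main theorem}

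We construct a closed $L^p$ form and a closed $L^q$ form, with $\frac1p+\frac1q=1$, whose exterior product has non-zero integral.

{\it Step 1: the groups}.--- We take $G=V\rtimes Q$. The group $Q$ has coordinates $(t,x,y)$; as $t\to+\infty$, its metric expands $x$ and contracts $y$. The vector space $V$ is made of polynomials, on which $Q$ acts by affine changes of variable. Pansu's method, presented in \cite[Section 1]{BR2}, produces classes from forms that are invariant under the flow of $\partial_t$. A unimodular group has contracted directions, along which such forms either grow or fail to be integrable. The next two steps deal with these directions.

{\it Step 2: the $L^p$ form}.--- Its coefficient depends on a polynomial $P$ only through the value $P(x)$. For fixed $x$ it is constant along the contracted subspace $\{P(x)=0\}$. This subspace turns with $x$, so that an average over $x$ is $p$-integrable for large $p$. The underlying fact is that a function in $L^p$ with $p>2$ can have its Fourier transform on a curved set of measure zero. The same fact produces zero divisors in $\ell^p(\mathbf Z^n)$ \cite{Pu}.

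{\it Step 3: the $L^q$ form}.--- It is dual to a signed superposition of cosets of $Q$. Convolution along $V$ leads to cancellations which truncate these cosets in the $y$ direction. The truncation is efficient because $y$ acts on polynomials of degree at least $2$.

{\it Step 4: the pairing}.--- We compute it by Stokes' formula. We then check that the two integrability conditions are compatible with unimodularity.

\subsection{Remarks and questions}

{\bf 1)} The groups of Theorem \ref{thmA} have no lattices, because they contain an element which contracts the center of the nilradical. Indeed, a lattice would meet this center in a lattice \cite[Chapters II and III]{Rag}, and its elements outside the nilradical could not normalize that intersection. So Gromov's conjecture for finitely generated amenable groups is not decided here. Theorem \ref{thmA} shows that a proof would have to use more than F\o lner sets and unimodularity.

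{\bf 2)} We do not know the answer to Question \ref{q-amenable} for Lie groups in degree $2$, nor for $p$ close to $2$.

{\bf 3)} For each of our unimodular groups, we obtain non-vanishing on a bounded open interval of exponents. Does the reduced $L^p$-cohomology of a given unimodular solvable Lie group vanish for $p$ large enough?

\subsection*{Organization of the paper}
Section \ref{s-dR} recalls what we need about de Rham $L^p$-cohomology. Section \ref{s-groups} introduces the groups. The two forms are built in Sections \ref{s-Lp} and \ref{s-Lq}, and Theorem \ref{thmA} is proved in Section \ref{s-proof}. Sections \ref{s-discrete} and \ref{s-nC}, which are independent of this construction, prove Theorems \ref{thmB} and \ref{thmC}.

\section{de Rham $L^p$-cohomology}\label{s-dR}

Throughout the paper $q=p/(p-1)$. The letter $C$ denotes a positive constant which may change from line to line.

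Let $M$ be a Riemannian manifold. Consider the smooth $k$-forms $\omega$ for which $\|\omega\|_p+\|d\omega\|_p$ is finite, and let $\Omega^{p,k}(M)$ be their completion for this norm. The cohomology of the complex $\Omega^{p,*}(M)$ is denoted by $L^p\mathrm H^*_{\mathrm{dR}}(M)$, and its quotient by the closure of zero by $L^p\HdR{*}(M)$. Lie groups always carry a left-invariant Riemannian metric.

\begin{proposition}[{\cite[Theorems 6.5 and 6.7]{BR2}}]\label{comparison}
If $G$ is a Lie group diffeomorphic to $\R^D$, then $\Hct{k}(G,L^p(G))\simeq L^p\HdR{k}(G)$ for every $k$.
\end{proposition}

\begin{proposition}[{Poincar\'e duality, \cite[Corollaire 14]{P1}, \cite[Section 1.3]{BR3}}]\label{duality}
If $M$ is complete, oriented and of dimension $D$, then $(\omega,\psi)\mapsto\int_M\omega\wedge\psi$ induces a perfect pairing between $L^p\HdR{k}(M)$ and $L^q\HdR{D-k}(M)$.
\end{proposition}

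For Theorem \ref{thmA} we only use that this pairing is well defined. To see this, let $\psi$ be a closed $L^q$ form and let $\alpha\in\Omega^{p,k-1}(M)$ be smooth. Choose compactly supported functions $\chi_j:M\to[0,1]$ with $\chi_j\to1$ pointwise and $|d\chi_j|\leqslant1/j$. Then $\int d(\chi_j\alpha)\wedge\psi=0$, and in the limit $\int d\alpha\wedge\psi=0$. By H\"older's inequality, $\psi$ annihilates the closure of the forms $d\alpha$.

\section{A family of solvable Lie groups}\label{s-groups}

This section defines the groups and states a precise non-vanishing result for them. Unimodularity will be imposed only in Section \ref{s-proof}.

\subsection{Definitions}
Fix integers $d\geqslant1$ and $n_1,\dots,n_r\geqslant1$, and real numbers
\[
0<a<1,\qquad\lambda>0,\qquad\nu\geqslant a .
\]
We set
\begin{equation}\label{constants}
\begin{gathered}
m=\sum_{i=1}^r n_i,\qquad\kappa=\sum_{i=1}^r\frac{n_i(n_i+1)}2,\qquad c=d(2d+1),\\
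h=(r+c)a+c\lambda d+\nu .
\end{gathered}
\end{equation}

Let $Q=\R\times\R\times\R^d$, with the group law
\[
(t,x,y)(t',x',y')=(t+t',\,x+e^{-t}x',\,y+e^{\lambda t}y').
\]
Write $\R_n[z]$ for the space of real polynomials of degree at most $n$, and put
\[
V_1=\bigoplus_{i=1}^r\R_{n_i}[z],\qquad V_2=\bigl(\R_{2d}[z]\bigr)^d,\qquad V=V_1\oplus V_2\oplus\R .
\]
A vector of $V$ is written $v=(P,S,w)$, where $S=(S_1,\dots,S_d)$ and where $P$ is viewed as a polynomial map $\R\to\R^r$. We make $V$ Euclidean by declaring the monomials orthonormal.

For $g=(t,x,y)\in Q$, define $T_g\in\mathrm{GL}(V)$ by
\[
T_g(P,S,w)=\Bigl(e^{at}P(x+e^{-t}z),\ \bigl(e^{at}S_j(y_j+e^{\lambda t}z)\bigr)_{j},\ e^{\nu t}w\Bigr).
\]
One has $T_{gg'}=T_{g'}T_g$. Our group is $G=V\rtimes Q$, with the law
\[
(v,g)(v',g')=(v+T_g^{-1}v',\,gg').
\]
It is solvable and diffeomorphic to a Euclidean space. We equip it with the left-invariant metric
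\[
dt^2+e^{2t}dx^2+e^{-2\lambda t}|dy|^2+|T_g\,dv|^2 .
\]
We also use the functions $\sigma_j=e^{-\lambda t}y_j$ on $G$.

Let $V_+\subset V$ be the subspace of vectors $(P,S,w)$ with $P$ constant. It is invariant under every $T_g$. Since $T_g$ is triangular in the basis of monomials, we find
\begin{equation}\label{determinants}
\det(T_g|_{V_+})=e^{ht},\qquad\det T_g=e^{(h+ma-\kappa)t}.
\end{equation}
The Riemannian measure of $G$ is
\begin{equation}\label{volume}
d\mathrm{vol}=e^{(1-\lambda d)t}\det T_g\;dt\,dx\,dy\,dv .
\end{equation}
The group law shows that $dt\,dx\,dy\,dv$ is right-invariant. Hence $G$ is unimodular if and only if
\begin{equation}\label{unimodular}
\lambda d=1+h+ma-\kappa .
\end{equation}

\begin{theorem}\label{general}
The space $L^p\HdR{d+2}(G)$ is infinite-dimensional whenever
\begin{equation}\label{window}
\max\Bigl\{1+\kappa,\ \frac{1+h+ma}{1+a}\Bigr\}<p<1+\frac{h}{1+a/2}.
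\end{equation}
\end{theorem}

\subsection{Evaluation maps}
For $x\in\R$, let $\ev_x:V\to V_+$ be the projection
\[
\ev_x(P,S,w)=(P(x),S,w).
\]

\begin{lemma}\label{evaluation}
Let $g=(t,x,y)$ satisfy $t\geqslant0$ and $|\sigma_j|\leqslant1$ for all $j$. Then for every $u\in[0,1]$ and every $v\in V$,
\[
|\ev_{x+e^{-t}u}(v)|\leqslant Ce^{-at}|T_gv| .
\]
\end{lemma}

\begin{proof}
Write $v=(P,S,w)$ and $T_gv=(\bar P,\bar S,\bar w)$. Then
\[
P(x+e^{-t}u)=e^{-at}\bar P(u),\quad S_j(z)=e^{-at}\bar S_j(e^{-\lambda t}z-\sigma_j),\quad w=e^{-\nu t}\bar w .
\]
The numbers $u$, $e^{-\lambda t}$ and $\sigma_j$ lie in $[-1,1]$, and $\nu\geqslant a$. The inequality follows.
\end{proof}

\section{A closed $L^p$ form}\label{s-Lp}

We construct the forms which represent our classes. Their integrability rests on an elementary estimate for polynomials.

\subsection{Sublevel sets}
For $P\in V_1$, let $E(P)=\{u\in[0,1]:|P(u)|\leqslant1\}$, and let $|E(P)|$ be its Lebesgue measure. For $r=1$, the threshold in the next lemma is the convergence exponent of the singular integral in Tarry's problem \cite{AKC}.

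\begin{lemma}\label{sublevel}
If $p>1+\kappa$, then $\int_{V_1}|E(P)|^p\,dP<+\infty$.
\end{lemma}

\begin{proof}
The polynomial $|P(u)|^2-1$ has degree at most $2m$, so $E(P)$ is a union of at most $2m+1$ intervals. If $|E(P)|>0$, then $E(P)$ contains a dyadic interval of length at least $|E(P)|/(8m+4)$. For a dyadic interval $I\subset[0,1]$, let $\mathcal P_I=\{P\in V_1:I\subset E(P)\}$. We have shown that
\[
|E(P)|^p\leqslant C\sum_I|I|^p\,\mathbf 1_{\mathcal P_I}(P).
\]
Composition with the increasing affine bijection $[0,1]\to I$ is a linear automorphism of $V_1$ with determinant $|I|^\kappa$. It maps $\mathcal P_I$ onto the compact set $\mathcal P_{[0,1]}$. So $\mathcal P_I$ has measure $C|I|^{-\kappa}$. There are $2^j$ dyadic intervals of length $2^{-j}$, and the integral is therefore at most $C\sum_{j\geqslant0}2^{j(1+\kappa-p)}$.
\end{proof}

\subsection{Construction and integrability}
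Fix a smooth function $\chi:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,+\infty)$. Fix also a smooth function $\phi\geqslant0$, supported in $[-1,1]$, with integral $1$. The form
\[
\alpha=\phi(x)\,dx\wedge\phi(\sigma_1)\,d\sigma_1\wedge\dots\wedge\phi(\sigma_d)\,d\sigma_d
\]
is a closed $(d+1)$-form on $G$.

Let $\varphi_u$ be right multiplication by $(0,u,0)\in Q$. It replaces $x$ by $x+e^{-t}u$ and fixes $v$, $t$ and $y$. In a left-invariant frame its differential is given by the adjoint representation, so it is uniformly Lipschitz for $u\in[0,1]$.

Given a smooth function $f$ on $V_+$, supported in the unit ball, we define
\[
\beta^0_f=\chi(t)\,f(\ev_xv)\,\alpha,\qquad\beta_f=\int_0^1\varphi_u^*\beta^0_f\,du,\qquad\omega_f=d\beta_f .
\]
Thus $\omega_f$ is a smooth closed $(d+2)$-form which depends linearly on $f$.

\begin{proposition}\label{prop-Lp}
If $p>1+\kappa$ and $p(1+a)>1+h+ma$, then $\omega_f$ belongs to $L^p$.
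\end{proposition}

\begin{proof}
Since $dx\wedge\alpha=0$, the derivative of $f(\ev_xv)$ with respect to $x$ does not contribute to $d\beta^0_f$. Hence
\[
d\beta^0_f=\Bigl(\chi'(t)f(\ev_xv)\,dt+\chi(t)\,df_{\ev_xv}\bigl(\ev_x(dv)\bigr)\Bigr)\wedge\alpha .
\]
This form is supported in the set where $t\geqslant0$, $|x|\leqslant1$, $|\sigma_j|\leqslant1$ and $|\ev_xv|\leqslant1$. On that set we have $|dx|=e^{-t}$, and the forms $d\sigma_j=e^{-\lambda t}dy_j-\lambda\sigma_j\,dt$ are bounded. The $1$-form in parentheses has norm at most $Ce^{-at}$, by Lemma \ref{evaluation} and because $\chi'$ has compact support. So $|d\beta^0_f|\leqslant Ce^{-(1+a)t}$.

Put $\tilde P(z)=P(x+e^{-t}z)$. For $u\in[0,1]$, the form $\varphi_u^*d\beta^0_f$ vanishes at $(v,g)$ unless $u\in E(\tilde P)$. Integrating over $u$ gives
\[
|\omega_f|\leqslant Ce^{-(1+a)t}\,|E(\tilde P)| .
\]
Moreover $\omega_f$ is supported where $t\geqslant0$, $|x|\leqslant2$, $|\sigma_j|\leqslant1$, $|S|\leqslant1$ and $|w|\leqslant1$.

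We now use the coordinates $(t,x,\sigma,\tilde P,S,w)$. For fixed $t$ and $x$, we have $dy=e^{\lambda dt}\,d\sigma$ and $dP=e^{\kappa t}\,d\tilde P$, where the first exponent is the product $\lambda\cdot d\cdot t$. By \eqref{determinants} and \eqref{volume}, the Riemannian measure has density $e^{(1+h+ma)t}$ in these coordinates. Therefore
\[
\int_G|\omega_f|^p\,d\mathrm{vol}\leqslant C\int_0^{+\infty}e^{(1+h+ma-p(1+a))t}\,dt\cdot\int_{V_1}|E(\tilde P)|^p\,d\tilde P .
\]
The first factor is finite by assumption, and the second by Lemma \ref{sublevel}.
\end{proof}

\section{A closed $L^q$ form}\label{s-Lq}

The forms of complementary degree are obtained by pulling back top-degree forms from $V=G/Q$ and convolving them on the right.

\subsection{Construction}
Let $\varepsilon_0\in V_+$ be the constant polynomial $1$ in the first summand of $V_1$. For $1\leqslant j\leqslant d$, let $\varepsilon_j\in V_+$ be the constant polynomial $1$ in the $j$-th summand of $V_2$. Set
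\[
U=\{\xi\in V^*:\xi(\varepsilon_j)\neq0\text{ for }0\leqslant j\leqslant d\}.
\]
Fourier transforms are taken with respect to the characters $v\mapsto e^{i\xi(v)}$. A real Schwartz function $b$ on $V$ is called \emph{admissible} if $\hat b$ has compact support contained in $U$.

Fix a real Schwartz function $K$ on $V$ with integral $1$, such that $\hat K$ is supported in the unit ball of $V^*$. For $v'\in V$, let $R_{v'}$ be the right multiplication $(v,g)\mapsto(v+T_g^{-1}v',g)$. We regard $b(v)\,dv$ as a closed form of degree $\dim V$ on $G$, and we define
\[
\psi_b=\int_VK(v')\,R_{v'}^*\bigl(b(v)\,dv\bigr)\,dv' .
\]

To compute $\psi_b$, fix a basis $(\Theta_I)$ of the left-invariant forms of degree $\dim V$. The form $\Theta=\det T_g\,dv$ is left-invariant. Since $V$ is an abelian normal subgroup, $\mathrm{Ad}(v')$ is an affine function of $v'$. Thus $R_{v'}^*\Theta=\sum_I\pi_I(v')\Theta_I$ for some polynomials $\pi_I$. Set $K_I=\pi_IK$. Each $K_I$ is a Schwartz function whose Fourier transform is supported in the unit ball. We obtain $\psi_b=\sum_I\gamma_I\Theta_I$, where
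\begin{equation}\label{coefficients}
\begin{aligned}
\gamma_I(v,g)&=(\det T_g)^{-1}\int_VK_I(v')\,b(v+T_g^{-1}v')\,dv'\\
&=\int_VK_I\bigl(T_g(v''-v)\bigr)\,b(v'')\,dv'' .
\end{aligned}
\end{equation}
One can differentiate under the integral sign, so $\psi_b$ is smooth and closed. Its coefficients and their derivatives decrease rapidly in $v$, locally uniformly in $g$.

\subsection{Integrability}

\begin{lemma}\label{support}
Let $b$ be admissible. Then $\psi_b$ is supported in a set of the form
\[
t\geqslant-C,\qquad|x|\leqslant C,\qquad|\sigma_j|\leqslant Ce^{at/(2d)}\quad(1\leqslant j\leqslant d).
\]
\end{lemma}

\begin{proof}
Insert the Fourier inversion formula for $b$ in the first line of \eqref{coefficients}. It shows that $\gamma_I(\cdot,g)$ vanishes identically unless some $\xi$ in the support of $\hat b$ satisfies $|\xi\circ T_g^{-1}|\leqslant1$, that is,
\[
|\xi(v)|\leqslant|T_gv|\quad\text{for every }v\in V .
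\]
Suppose that there is such a $\xi$. By admissibility, $|\xi|\leqslant C$ and $|\xi(\varepsilon_j)|\geqslant C^{-1}$ for all $j$. We test the inequality on three kinds of vectors.

For $v=\varepsilon_0$ it reads $|\xi(\varepsilon_0)|\leqslant e^{at}$. Hence $t\geqslant-C$.

For $v=(z-x)\varepsilon_0$ it reads $|\xi(z\varepsilon_0)-x\,\xi(\varepsilon_0)|\leqslant e^{(a-1)t}$. The right-hand side is bounded because $a<1$ and $t\geqslant-C$. Hence $|x|\leqslant C$.

For $v=(z-y_j)^{2d}\varepsilon_j$ the right-hand side is $e^{(a+2d\lambda)t}$. The number $\xi(v)$ is a polynomial of degree $2d$ in $y_j$, with bounded coefficients and leading coefficient $\xi(\varepsilon_j)$. Since $t\geqslant-C$, we get $|y_j|^{2d}\leqslant Ce^{(a+2d\lambda)t}$, which is the bound on $\sigma_j$.
\end{proof}

\begin{lemma}\label{fibre}
For every $g=(t,x,y)\in Q$ and every $I$,
\[
\int_V|\gamma_I(v,g)|^q\,\det T_g\,dv\leqslant Ce^{-(q-1)ht}.
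\]
\end{lemma}

\begin{proof}
We use the second line of \eqref{coefficients}. By Fubini's theorem,
\[
\int_V|\gamma_I(v,g)|\,\det T_g\,dv\leqslant\|K_I\|_1\|b\|_1 .
\]
So it is enough to prove that $|\gamma_I|\leqslant Ce^{-ht}$.

The integrals of $|K_I|$ over the cosets of $V_+$ are uniformly bounded. The map $T_g$ preserves $V_+$, on which it has determinant $e^{ht}$. Thus the integral of $v''\mapsto|K_I(T_g(v''-v))|$ over any coset of $V_+$ is at most $Ce^{-ht}$. Integrating first along these cosets, we get
\[
|\gamma_I(v,g)|\leqslant Ce^{-ht}\int_{V_+^\perp}\Bigl(\sup_{v_0+V_+}|b|\Bigr)\,dv_0 .
\]
The last integral is finite since $b$ is a Schwartz function.
\end{proof}

\begin{proposition}\label{prop-Lq}
If $b$ is admissible and $h>(p-1)(1+\frac a2)$, then $\psi_b$ belongs to $L^q$.
\end{proposition}

\begin{proof}
By \eqref{volume}, we have $d\mathrm{vol}=e^t\det T_g\,dt\,dx\,d\sigma\,dv$. By Lemma \ref{support}, for fixed $t$ the variables $(x,\sigma)$ range over a set of measure at most $Ce^{at/2}$. Lemma \ref{fibre} then gives
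\[
\int_G|\psi_b|^q\,d\mathrm{vol}\leqslant C\int_{-C}^{+\infty}e^{(1+a/2-(q-1)h)t}\,dt .
\]
This is finite because $q-1=1/(p-1)$.
\end{proof}

\section{Proof of non-vanishing for unimodular groups}\label{s-proof}

We pair the two families of forms, and then choose the parameters.

\subsection{The pairing}
For $f$ as in Section \ref{s-Lp}, define a bounded function on $V$ by
\[
\Phi_f(v)=\int_\R f(\ev_xv)\,\phi(x)\,dx .
\]

\begin{proposition}\label{pairing}
Suppose that $p$ satisfies \eqref{window} and that $b$ is admissible. Then, for a suitable orientation of $G$,
\[
\int_G\omega_f\wedge\psi_b=\int_V\Phi_f(v)\,b(v)\,dv .
\]
\end{proposition}

\begin{proof}
By Propositions \ref{prop-Lp} and \ref{prop-Lq}, the form $\omega_f\wedge\psi_b=d(\beta_f\wedge\psi_b)$ is integrable. Let $\tau\geqslant1$. The part of the support of $\beta_f$ where $t\leqslant\tau$ lies over a compact subset of $Q$. There, the coefficients of $\beta_f$ and their first derivatives grow at most polynomially in $v$, while those of $\psi_b$ decrease rapidly. So Stokes' formula applies on $\{t\leqslant\tau\}$, and
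\[
\int_G\omega_f\wedge\psi_b=\lim_{\tau\to+\infty}\int_{\{t=\tau\}}\beta_f\wedge\psi_b .
\]

On the hypersurface $\{t=\tau\}$, put $x_u=x+e^{-\tau}u$ and $\phi(\sigma)=\prod_j\phi(\sigma_j)$. The restriction of $\beta_f$ to this hypersurface is
\[
\Bigl(\int_0^1f(\ev_{x_u}v)\,\phi(x_u)\,du\Bigr)\phi(\sigma)\;dx\wedge d\sigma_1\wedge\dots\wedge d\sigma_d .
\]
Hence only the restriction of $\psi_b$ to the fibres $V\times\{g\}$ contributes. By the definition of $\psi_b$, this restriction is $\bigl(\int K(v')\,b(v+T_g^{-1}v')\,dv'\bigr)dv$. After a translation in $v$, the integral over $\{t=\tau\}$ becomes
\[
\int f\bigl(\ev_{x_u}v-\ev_{x_u}T_g^{-1}v'\bigr)\,b(v)\,K(v')\,\phi(x_u)\,\phi(\sigma)\;dv\,dv'\,dx\,d\sigma\,du .
\]
On the support of $\phi(\sigma)$, Lemma \ref{evaluation} gives $|\ev_{x_u}T_g^{-1}v'|\leqslant Ce^{-a\tau}|v'|$. The function $f$ is Lipschitz and $|v'|K(v')$ is integrable. So deleting the term $\ev_{x_u}T_g^{-1}v'$ changes the integral by at most $Ce^{-a\tau}$. Since $K$ and $\phi$ have integral $1$, what remains is $\int_V\Phi_f\,b$.
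\end{proof}

\begin{lemma}\label{detect}
If $f\neq0$, there is an admissible $b$ such that $\int_V\Phi_f\,b\neq0$.
\end{lemma}

\begin{proof}
Write $f(v)=\int_{V_+^*}\hat f(\eta)e^{i\eta(v)}d\eta$ for $v\in V_+$. Let $\mu$ be the image of the finite complex measure $\phi(x)\hat f(\eta)\,dx\,d\eta$ under the map $(x,\eta)\mapsto\eta\circ\ev_x\in V^*$. Then
\[
\Phi_f(v)=\int_{V^*}e^{i\xi(v)}\,d\mu(\xi).
\]
The restriction of $\Phi_f$ to $V_+$ is $f$, so $\mu\neq0$. We have $(\eta\circ\ev_x)(\varepsilon_j)=\eta(\varepsilon_j)$, which is non-zero for almost every $\eta$. So $\mu$ is concentrated on the open set $U$.

Consequently, some smooth function with compact support in $U$ has non-zero integral against $\mu$. Since $U=-U$, this yields a complex Schwartz function $b$ such that $\hat b$ has compact support in $U$ and $\int\Phi_f\,b\neq0$. Its real and imaginary parts are admissible, and one of them has the required property.
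\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{prop-Lp}, the linear map $f\mapsto[\omega_f]$ takes values in $L^p\HdR{d+2}(G)$. If $f\neq0$, then $\omega_f$ pairs non-trivially with a closed $L^q$ form, by Lemma \ref{detect} and Propositions \ref{prop-Lq} and \ref{pairing}. So the map is injective, by Proposition \ref{duality}.
\end{proof}

\subsection{Choice of the parameters}

\begin{lemma}\label{parameters}
Fix $d$ and $n_1,\dots,n_r$, and suppose that
\begin{equation}\label{interval}
\max\{\kappa+1,\,2m-1\}<p<\kappa+\frac{\kappa-1}{c-1}.
\end{equation}
Then $a$, $\lambda$ and $\nu$ can be chosen so that $G$ is unimodular and \eqref{window} holds.
\end{lemma}

\begin{proof}
Since $p>2m-1$, we can choose $\rho$ with $\frac{p-1}2<\rho<p-m$. For $a\in(0,1)$, set
\[
h=p-1+\rho a,\qquad\lambda=\frac{1+h+ma-\kappa}{d},\qquad\nu=h-(r+c)a-c\lambda d .
\]
These definitions agree with \eqref{constants}, and they give \eqref{unimodular}. We have $\lambda>0$ because $p>\kappa$. As $a\to0$, the number $\nu$ tends to $p-1-c(p-\kappa)$, which is positive by the upper bound in \eqref{interval}. So $\nu\geqslant a$ for $a$ small enough. Finally, the choice of $\rho$ gives
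\[
1+h+ma=p+(\rho+m)a<p(1+a)\quad\text{and}\quad h>(p-1)\Bigl(1+\frac a2\Bigr).
\]
Together with $p>1+\kappa$, this is \eqref{window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $d=k-2$. By Proposition \ref{comparison}, Theorem \ref{general} and Lemma \ref{parameters}, it suffices to cover a half-line by intervals of the form \eqref{interval}.

If $n_1=\dots=n_r=3$, then $m=3r$ and $\kappa=6r$, and the interval is
\[
\Bigl(6r+1,\ 6r+\frac{6r-1}{c-1}\Bigr).
\]
It contains $(6r+1,6r+7]$ as soon as $6r-1>7(c-1)$. This proves that $p_k$ exists.

For $k=3$ we have $c=3$. The last condition then holds for $r\geqslant3$, which covers $(19,+\infty)$. The following choices cover $(7,19]$:
\[
\begin{array}{c|c|c|c}
(n_1,\dots,n_r)&m&\kappa&\text{interval \eqref{interval}}\\ \hline
(3)&3&6&(7,\,17/2)\\
(3,1)&4&7&(8,\,10)\\
(3,1,1)&5&8&(9,\,23/2)\\
(4)&4&10&(11,\,29/2)\\
(3,3)&6&12&(13,\,35/2)\\
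(5)&5&15&(16,\,22)
\end{array}
\]
So one can take $p_3=7$.
\end{proof}

The example in the introduction corresponds to $d=r=1$, $n_1=3$, $a=\nu=\frac1{22}$ and $\lambda=\frac{51}{22}$, after rescaling $t$. Here $h=\frac{79}{11}$, and \eqref{window} reads $\frac{183}{23}<p<\frac{361}{45}$. This interval contains $8$.

\section{A finitely generated group}\label{s-discrete}

This section proves Theorem \ref{thmB}. We start from a hyperbolic group with non-zero reduced $\ell^p$-cohomology, and we extend one of its classes to a semi-direct product. We use the left-regular representation, which is isomorphic to the right-regular one by inversion.

\subsection{The group}
Let
\[
\Lambda=\bigl\langle s_i\ (i\in\mathbf Z/24\mathbf Z)\ \big|\ s_i^3=1,\ s_is_{i+1}=s_{i+1}s_i\bigr\rangle,\qquad\Lambda_i=\langle s_i\rangle .
\]
This group acts simply transitively on the chambers of a right-angled hyperbolic building \cite{Bou}. The building is a contractible polygonal complex, and a $24$-gon is a strict fundamental domain. The edges of this polygon have stabilizers $\Lambda_i$, and its vertices have stabilizers $\Lambda_i\times\Lambda_{i+1}$. We use two standard consequences.

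First, the real cellular chain complex of the building is a resolution of $\R$ by finitely generated projective $\R\Lambda$-modules. So for every $\R\Lambda$-module $E$ there is a natural isomorphism
\begin{equation}\label{top}
\mathrm H^2(\Lambda,E)\simeq E\Big/\sum_iE^{\Lambda_i}.
\end{equation}
It is induced by a chain map to the bar resolution. Thus it sends a cocycle to a fixed finite linear combination of translates of its values. In particular it is continuous when $E$ is a Banach module.

Second, let $|\cdot|$ be the word length with respect to the $s_i^{\pm1}$. Each coset $\Lambda_i\gamma$ has a unique shortest element, and its other two elements are longer by exactly one.

Now consider the compact group $\Xi=\mathbf F_2^{\mathbf N}$ and its open subgroups
\[
\Xi_n=\{\xi\in\Xi:\xi_j=0\text{ for }0\leqslant j<n\}.
\]
For $\eta\in\mathbf F_2^3$ with first coordinate $1$, let $A_\eta\in\mathrm{GL}_3(\mathbf F_2)$ cyclically permute the basis $\eta$, $(0,1,0)$, $(0,0,1)$. For $j\in\{0,1,2\}$, consider the automorphism of $\Xi$ which fixes the first $j$ coordinates and acts by $A_\eta$ on every block $(\xi_n,\xi_{n+1},\xi_{n+2})$ with $n\equiv j\pmod3$. This gives twelve automorphisms of order $3$.

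We let the twelve generators $s_i$ with $i$ odd act by these automorphisms, and we let the other generators act trivially. This defines an action of $\Lambda$ on $\Xi$ with the following properties:
\begin{itemize}
\item[(a)] $s_i^{\pm1}\Xi_{n+2}\subset\Xi_n$ for all $i$ and $n$;
\item[(b)] if $\xi\in\Xi_n\setminus\Xi_{n+1}$, there is an index $i$, depending only on $n$, $\xi_{n+1}$ and $\xi_{n+2}$, such that $s_i\xi$ and $s_i^2\xi$ both belong to $\Xi_{n+1}$.
\end{itemize}
For (b), take $j\equiv n\pmod 3$ and $\eta=(\xi_n,\xi_{n+1},\xi_{n+2})$.

Let $L=\bigoplus_{\mathbf N}\mathbf F_2$ be the dual group of $\Xi$, with its standard basis $\ell_0,\ell_1,\dots$, and set
\[
\Gamma=L\rtimes\Lambda .
\]
The three automorphisms with $\eta=(1,0,0)$ generate a group which permutes the coordinates transitively. So $\Gamma$ is generated by $\ell_0$ and the $s_i$.

\subsection{Extension of a cohomology class}
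The Fourier transform identifies $\R L$ with the algebra of locally constant real functions on $\Xi$. In $E=\R\Gamma$ we then have $\gamma\mathbf 1_O=\mathbf 1_{\gamma O}\gamma$, for every $\gamma\in\Lambda$ and every clopen set $O\subset\Xi$.

Let $E_n=\mathbf 1_{\Xi_n}E$. This is the space of elements of $E$ which are left-invariant under $\ell_0,\dots,\ell_{n-1}$. Since $L$ is infinite, $\bigcap_nE_n=\{0\}$. So $E$ embeds in its completion
\[
\hat E=\varprojlim E/E_n .
\]
The group $L$ preserves each $E_n$, and $s_i^{\pm1}E_{n+2}\subset E_n$ by (a). Hence $\Gamma$ acts on $\hat E$. Every $\ell\in L$ acts trivially on $E_n$ for large $n$, so $(\ell-1)\hat E\subset E$. In other words, $L$ acts trivially on $\hat E/E$.

Put $f=\mathbf 1_{\Xi\setminus\Xi_1}=\frac12(1-\ell_0)\in E$.

\begin{lemma}\label{flow}
One has $f\in\sum_i\hat E^{\Lambda_i}$.
\end{lemma}

\begin{proof}
Let $J_n\subset E_n$ be the span of the elements $\mathbf 1_O\gamma$, where $\gamma\in\Lambda$ and where $O$ is a clopen subset of $\Xi$ contained in $\Xi_n\setminus\{0\}$. We claim that
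\[
J_n\subset\sum_i\bigl(E_n\cap E^{\Lambda_i}\bigr)+J_{n+1}.
\]
By (b) and compactness, such a set $O$ has a finite clopen partition such that each piece is mapped into $\Xi_{n+1}\setminus\{0\}$ by both $s_i$ and $s_i^2$, for some $i$. So we may assume that $O$ itself has this property. The claim then follows from the identity
\[
\mathbf 1_O\gamma=(1+s_i+s_i^2)\mathbf 1_O\gamma-\mathbf 1_{s_iO}\,s_i\gamma-\mathbf 1_{s_i^2O}\,s_i^2\gamma .
\]

Apply the claim repeatedly, starting with $f\in J_0$. We get $f=\sum_i\sum_{n\geqslant0}f_{i,n}$ in $\hat E$, with $f_{i,n}\in E_n\cap E^{\Lambda_i}$. For each $i$, the inner series converges to an element of $\hat E^{\Lambda_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Through \eqref{top}, the element $f$ defines a class $[f]\in\mathrm H^2(\Lambda,E)$. Its image in $\mathrm H^2(\Lambda,\hat E)$ is zero by Lemma \ref{flow}. So $[f]=\partial u$ for some $u\in\mathrm H^1(\Lambda,\hat E/E)$, where $\partial$ is the connecting homomorphism. Since $L$ acts trivially on $\hat E/E$, we can inflate $u$ to a class $\tilde u\in\mathrm H^1(\Gamma,\hat E/E)$. Then $\partial\tilde u\in\mathrm H^2(\Gamma,E)$ restricts to $[f]$ on $\Lambda$. Let $\omega$ be its image in $\mathrm H^2(\Gamma,\ell^p(\Gamma))$.

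Define $\theta:\Gamma\to\R$ by $\theta(\gamma)=(-\frac12)^{|\gamma|}$ for $\gamma\in\Lambda$, and by $\theta=0$ outside $\Lambda$. The group $\Lambda$ has at most $48^j$ elements of length $j$. For $p\leqslant\frac65$ we have $2^q\geqslant64$, so $\theta\in\ell^q(\Gamma)$.

The sum of $\theta$ over every coset $\Lambda_i\gamma$ is zero. Hence $\theta$ annihilates $\sum_i\ell^p(\Gamma)^{\Lambda_i}$. By \eqref{top}, it defines a continuous linear form on $\mathrm H^2(\Lambda,\ell^p(\Gamma))$. Composing with restriction gives a continuous linear form on $\mathrm H^2(\Gamma,\ell^p(\Gamma))$. Its value on $\omega$ is $\langle\theta,f\rangle=\frac12$. So $\omega$ is not in the closure of zero.
\end{proof}

\section{Solvable groups with a contraction}\label{s-nC}

We finally prove Theorem \ref{thmC}. Let $R=A\ltimes N$ satisfy (nC) with respect to $\xi\in\mathfrak a$. Then $N$ is a simply connected nilpotent group. Put $n=\dim N$. Let $B\subset A$ be the connected subgroup with Lie algebra $\mathfrak b=\{X\in\mathfrak a:\operatorname{trace}(\mathrm{ad}X)=0\}$, and let $H=\exp(\R\xi)\ltimes N$. Conjugation by $b\in A$ is denoted by $C_b$.

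We use two results of Bourdon and R\'emy.

\begin{proposition}\label{BR-facts}
{\rm(1)} \cite[Remark 3.3 and Corollary 3.4]{BR2} Assume {\rm(nT)}. Assume also that, for every finite family of non-zero left-invariant vector fields on $N$, some non-zero compactly supported $C^1$ function has zero integral along all their orbits. Then $L^p\HdR{l}(R)\neq\{0\}$ for all large $p$.

{\rm(2)} \cite[Section 0.3, Corollaries 2.4 and 6.10]{BR2} For $q>1$ close enough to $1$, the space $L^q\mathrm H^n_{\mathrm{dR}}(H)$ is Hausdorff, and $L^q\mathrm H^n_{\mathrm{dR}}(R)$ is linearly isomorphic to the space of classes $\psi\in L^q\mathrm H^n_{\mathrm{dR}}(H)$ such that $\int_B\|C_b^*\psi\|^q\,db<+\infty$.
\end{proposition}

The next lemma answers \cite[Question 0.5]{BR2}. Its proof is a form of Tamari's counting argument for the Ore condition \cite{Tam}.

\begin{lemma}\label{ore}
Let $X_1,\dots,X_k$ be non-zero left-invariant vector fields on a simply connected nilpotent Lie group $N$. There is a non-zero function $f\in C_c^\infty(N)$ whose integral along every orbit of every $X_j$ is zero.
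\end{lemma}

\begin{proof}
The elements $g_j=\exp X_j$ have infinite order and generate a nilpotent, hence amenable, group. This group contains a finite set $F$ such that $\sum_j|Fg_j\setminus F|<|F|$. Every coset $\gamma\langle g_j\rangle$ which meets $F$ also meets $Fg_j\setminus F$. So the total number of such cosets, over all $j$, is less than $|F|$. Hence there is a non-zero function $\mu:F\to\R$ whose sum over each of these cosets is zero.

Set $f(x)=\sum_{\gamma\in F}\mu(\gamma)f_0(x\gamma^{-1})$, where $f_0\in C_c^\infty(N)$ is non-zero. If the support of $f_0$ is small enough, the terms have disjoint supports and $f\neq0$. For fixed $x$ and $j$, the integral $\int_\R f_0(x\exp(tX_j)\gamma^{-1})\,dt$ depends only on the coset $\gamma\langle g_j\rangle$. Therefore $\int_\R f(x\exp(tX_j))\,dt=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{comparison} we may work with de Rham cohomology. Assertion (i) follows from Proposition \ref{BR-facts}(1) and Lemma \ref{ore}.

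For (ii), let $X\in\mathfrak a$ be a non-zero vector such that $\mathrm{ad}X|_{\mathfrak n}$ has its spectrum in $i\R$. Then $X\in\mathfrak b$. Put $b_s=\exp(sX)$. The norm of $\mathrm{Ad}(b_s)$ grows at most polynomially in $s$, while $\mathrm{Ad}(\exp\tau\xi)$ contracts $\mathfrak n$ exponentially as $\tau\to+\infty$. So there is $\rho>0$ such that, with $a_s=\exp(\rho\log(s)\,\xi)$, the automorphisms $C_{b_sa_s}$ of $H$ are uniformly Lipschitz for $s\geqslant1$. Their Jacobian is $s^{-\delta}$, where $\delta=-\rho\operatorname{trace}(\mathrm{ad}\,\xi)>0$ does not depend on $p$.

Take $p\geqslant1+\delta$ so large that Proposition \ref{BR-facts}(2) applies to $q$. Let $\psi\in L^q\mathrm H^n_{\mathrm{dR}}(H)$ be non-zero. By Proposition \ref{duality}, there is a closed $L^p$ $1$-form $\alpha$ on $H$ with $\int_H\alpha\wedge\psi=1$.

Let $\alpha_s$ be the pull-back of $C_{b_s}^*\alpha$ under right multiplication by $a_s^{-1}$. It is cohomologous to $C_{b_s}^*\alpha$, by the homotopy formula for the flow of a left-invariant vector field \cite[Lemma 1.3]{BR2}. Since left multiplication by $a_s$ is an isometry,
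\[
\|\alpha_s\|_p=\|C_{b_sa_s}^*\alpha\|_p\leqslant Cs^{\delta/p}.
\]
Consequently
\[
1=\int_HC_{b_s}^*\alpha\wedge C_{b_s}^*\psi=\int_H\alpha_s\wedge C_{b_s}^*\psi\leqslant Cs^{\delta/p}\,\|C_{b_s}^*\psi\| .
\]
As $\delta q/p=\delta/(p-1)\leqslant1$, we get $\int_1^{+\infty}\|C_{b_s}^*\psi\|^q\,ds=+\infty$.

The same holds with $C_b^*\psi$ in place of $\psi$, for every $b\in B$. By Fubini's theorem, $\int_B\|C_b^*\psi\|^q\,db=+\infty$. Proposition \ref{BR-facts}(2) now gives $L^q\mathrm H^n_{\mathrm{dR}}(R)=\{0\}$. Since $\dim R=n+l$, Proposition \ref{duality} gives $L^p\HdR{l}(R)=\{0\}$.
\end{proof}

\end{document}
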